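\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\betac}{\beta_{\mathrm{c}}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Analyticity of the Ising Pressure by Contraction]{From Weak Mixing to Analyticity of the Ising Pressure by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ott's theorem: the pressure and the correlation functions of the ferromagnetic Ising model on \(\Zd\) are analytic in \((\beta,h)\) near every point of exponential weak mixing. We show that a fixed number of heat bath sweeps is a contraction for a suitable norm, even when the parameters are slightly complex. No coarse graining, polymer representation or cluster expansion is needed. We also give a short proof of Ott's companion theorem, weak mixing for \(h\neq0\), with an explicit rate. It rests on one classical correlation inequality.
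\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Model and its Pressure}

Fix \(d\geq1\) and write \(z=(\beta,h)\). The Ising measure \(\mu_{N,z}\) on the torus \((\Z/N\Z)^d\) gives to a configuration \(\sigma\) of \(\pm1\) spins the probability
\[
\mu_{N,z}(\sigma)=\frac1{Z_{N,z}}\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x\Big),
\]
the first sum running over nearest neighbour edges. The \emph{pressure} is
\[
\psi(z)=\lim_{N\to\infty}N^{-d}\log Z_{N,z}.
\]
We denote by \(\mu_z\) any limit point of \((\mu_{N,z})_N\). It is a Gibbs measure on \(\Zd\). Finite range interactions are treated in Remark~\ref{rem:range}.

\subsection{Earlier Proofs of Analyticity}

One expects \(\psi\) to be analytic wherever boundary conditions are forgotten exponentially fast. The following results are the closest to ours.
\begin{itemize}
\item For \(h\neq0\), analyticity can be obtained from the Lee--Yang theorem \cite{LY,LP}.
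\item Analyticity follows from strong mixing \cite{DS}, which holds for \(\beta<\betac\) by an inequality of Ding, Song and Sun \cite{DSS}. In \cite{BCS}, that inequality and a block expansion give the order of the radius of analyticity in \(h\) for \(d=2\).
\item Ott \cite{Ott} proved that weak mixing is enough, and that it holds for all \(h\neq0\). His proof of analyticity starts from the exponential ergodicity of the Glauber dynamics, quoted from Martinelli and Olivieri \cite{MO}. A space-time coarse graining and a comparison with Bernoulli percolation then control the clusters of dependence. These clusters define a polymer model, whose cluster expansion is shown to converge.
\item This scheme was carried over to the random cluster model in \cite{OttRC}. D'Alimonte and Gassmann \cite{DG} refined the expansion to obtain, in that model, a domain of analyticity common to all local observables.
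\end{itemize}

Our purpose is to reprove the theorems of \cite{Ott} by elementary means. Run the dynamics for a large fixed time. Most spins then no longer depend on the initial configuration, so a function of \(m\) final spins is typically a function of far fewer than \(m\) initial spins. H\"older's inequality turns this into an exponential moment bound. Since the time is fixed, the bound extends by continuity to complex parameters, and it says that the dynamics is a contraction. The Gibbs measure is the fixed point, so it is analytic.

Several ingredients are borrowed. Lemma~\ref{lem:forget} is the doubling argument of \cite{MO} (see \cite{Louis} for discrete time). We need less than exponential ergodicity, and we prove what we need. Glauber dynamics with complex weights were used by Liu, Wang, Yin and Yu \cite{LWYY}, together with a percolation argument, to locate zeros of hypergraph independence polynomials. Comparing complex product weights with real ones goes back to Kesten \cite{Kesten}. Norms weighted exponentially in the size of the support are familiar for weakly coupled systems, see for instance \cite{FR}, and our use of H\"older's inequality is standard for partly dependent variables \cite{Janson}. The contribution here is to combine them in a one-step estimate, Lemma~\ref{lem:shrink}, which replaces both the coarse graining and the expansion.

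\subsection{Notation and Weak Mixing}\label{sec:notation}

Let \(\Omega=\{-1,1\}^{\Zd}\), with its coordinatewise order. Set \(B_n=\{-n,\dots,n\}^d\) and \(B_n(x)=x+B_n\). A function or event is \emph{supported} on \(A\subset\Zd\) if it depends only on the spins in \(A\), and \emph{local} if \(A\) can be taken finite. For finite \(\Lambda\), let \(\mu_\Lambda^\eta\) be the Ising measure in \(\Lambda\) with boundary condition \(\eta\). For \(\beta\geq0\), it is stochastically increasing in \(\eta\). Hence every Gibbs measure \(\mu\) satisfies
\begin{equation}\label{eq:sandwich}
\mu_\Lambda^-\preceq\mu|_\Lambda\preceq\mu_\Lambda^+ .
\end{equation}
See \cite{FV} for these facts and for the existence of \(\psi\).

A Gibbs measure \(\mu\) is \emph{weak mixing} if there are \(C,c>0\) such that
\[
|\mu(E\mid E')-\mu(E)|\leq C\sum_{x\in\Delta,\,y\in\Delta'}e^{-c\|x-y\|_1}
\]
for all events \(E,E'\) supported on sets \(\Delta,\Delta'\) with \(\mu(E')>0\). Put
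\[
\delta(n)=\mu^+_{B_n}(\sigma_0=1)-\mu^-_{B_n}(\sigma_0=1).
\]
We recall why, for \(\beta\geq0\),
\begin{equation}\label{eq:WM}
\mu\text{ is weak mixing}\iff\delta(n)\text{ decays exponentially}.
\end{equation}
For the direct implication, take \(E=\{\sigma_0=1\}\) and let \(E'\) be the event that the spins of \(B_{n+1}\setminus B_n\) are all \(+1\), then that they are all \(-1\). For the converse, we may take \(\Delta\) finite and disjoint from \(\Delta'\neq\varnothing\). Let \(n_x\) be the largest integer such that \(B_{n_x}(x)\) misses \(\Delta'\), and \(\Lambda=\bigcup_{x\in\Delta}B_{n_x}(x)\). Both \(\mu(E\mid E')\) and \(\mu(E)\) are averages of \(\mu_\Lambda^\eta(E)\) over \(\eta\), and a monotone coupling gives \(|\mu_\Lambda^\eta(E)-\mu_\Lambda^+(E)|\leq\sum_{x\in\Delta}\delta(n_x)\).

\subsection{Results}

\begin{theorem}\label{thm:pressure}
Let \(d\geq1\), and let \(z_0=(\beta_0,h_0)\in[0,\infty)\times\R\) be such that \(\mu_{z_0}\) is weak mixing. Then \(\psi\) is jointly analytic in \((\beta,h)\) near \(z_0\).
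\end{theorem}

\begin{theorem}\label{thm:local}
Under the same hypothesis, there is an open ball \(U\subset\C^2\) centred at \(z_0\) with the following properties. The Gibbs measure is unique at every real \(z\in U\), and for every local \(f\), the map \(z\mapsto\mu_z(f)\) extends holomorphically to \(U\).
\end{theorem}

\begin{theorem}\label{thm:field}
Let \(\beta\geq0\), \(h\neq0\) and \(\kappa=(1+e^{4d\beta})^2\). Then, for all \(n\geq0\),
\[
\delta(n)\leq|B_n|\,\big(1+2|h|/\kappa\big)^{-n}.
\]
In particular, \(\mu_{\beta,h}\) is weak mixing.
\end{theorem}

\begin{corollary}
The pressure and all correlation functions are analytic near every point of \([0,\infty)\times\R\) outside \([\betac,\infty)\times\{0\}\).
\end{corollary}
\begin{proof}
At such a point \(\delta(n)\) decays exponentially. For \(h\neq0\) this is Theorem~\ref{thm:field}. For \(h=0\) and \(\beta<\betac\) it is the sharpness of the phase transition \cite{ABF,DCT}, see Remark~\ref{rem:sharp}. Now use \eqref{eq:WM} and Theorems~\ref{thm:pressure} and~\ref{thm:local}.
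\end{proof}

\subsection{Organization of the Paper}

Section~\ref{sec:dyn} defines the dynamics and selects the time \(T\). Section~\ref{sec:key} proves the one-step estimate, from which Section~\ref{sec:concl} deduces Theorems~\ref{thm:pressure} and~\ref{thm:local}. In these three sections, \(z_0\) is a fixed point of weak mixing. Section~\ref{sec:field} proves Theorem~\ref{thm:field} and can be read on its own.

\section{Heat Bath Sweeps}\label{sec:dyn}

\subsection*{Labels and Weights}

The conditional probability that a spin is \(+1\), given that exactly \(j\) of its neighbours are, is
\[
q_j(z)=\big(1+e^{-4\beta(j-d)-2h}\big)^{-1},\qquad 0\leq j\leq 2d.
\]
Put \(q_{-1}=0\), \(q_{2d+1}=1\) and \(p_k=q_k-q_{k-1}\) for \(0\leq k\leq2d+1\). The weights \(p_k\) are holomorphic near \(z_0\) and sum to \(1\). They are non-negative at \(z_0\), because \(\beta_0\geq0\).

The \emph{update at \(x\) with label \(k\)} is the map \(\Phi_{x,k}:\Omega\to\Omega\) which sets the spin at \(x\) to \(+1\) if at least \(k\) of its neighbours are \(+1\), and to \(-1\) otherwise. This map is non-decreasing and does not depend on \(z\). Since \(\sum_{k\leq j}p_k=q_j\), for every real \(z\) we have
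\begin{equation}\label{eq:heatbath}
\sum_kp_k(z)f(\Phi_{x,k}\eta)=\mu^\eta_{\{x\}}(f),
\end{equation}
the right side being taken at parameter \(z\). This kernel preserves every Gibbs measure at \(z\), and preserves \(\mu_\Lambda^\pm\) if \(x\in\Lambda\).

Given labels \(\omega=(\omega_{x,s})_{x\in\Zd,s\geq1}\), the \(s\)-th \emph{sweep} updates all even sites and then all odd sites, using the label \(\omega_{x,s}\) at \(x\). Let \(F_t=F_t^\omega:\Omega\to\Omega\) be the result of the first \(t\) sweeps. The spin \(F_t(\eta)_x\) depends only on the restriction of \(\eta\) to \(B_{2t}(x)\) and on the labels in \(B_{2t}(x)\times\{1,\dots,t\}\).

\subsection*{Undecided Sites}

Call \(x\) \emph{undecided at time \(t\)} if \(\eta\mapsto F_t(\eta)_x\) is not constant. For a probability vector \(\pi\), let \(\p_\pi\) be the law of i.i.d.\ labels with distribution \(\pi\), and set
\[
\rho_\pi(t)=\max_x\p_\pi(x\text{ is undecided at time }t).
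\]
This is the maximum of two polynomials in \(\pi\), one for each parity of \(x\), so it is continuous in \(\pi\). We omit the index when \(\pi=(p_k(z_0))_k\).

\begin{lemma}\label{lem:forget}
There is \(T\geq1\) such that \(|B_{2T}|\,\rho(T)<1/8\).
\end{lemma}

\begin{proof}
Fix \(x\) and \(n\), and let \(\Lambda=B_n(x)\). Define \(F_t^\pm\) like \(F_t\), with the same labels, but with all spins outside \(\Lambda\) held at \(\pm1\) from the start. These maps are non-decreasing, depend only on the initial spins in \(\Lambda\), and satisfy \(F_t^-\leq F_t\leq F_t^+\). Under \(\p\), they define finite Markov chains with positive transition probabilities and invariant measures \(\mu_\Lambda^\pm\). Start these chains from the constant configurations \(+\) and \(-\). The probability that \(x\) is undecided at time \(t\) is at most
\[
\p\big(F_t^+(+)_x=1\big)-\p\big(F_t^-(-)_x=1\big),
\]
which tends to \(\delta(n)\) as \(t\to\infty\). Since \(n\) is arbitrary, \(\rho(t)\to0\).

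Next we show that
\begin{equation}\label{eq:doubling}
\rho(2t)\leq|B_n|\,\rho(t)^2+\delta(n).
\end{equation}
Write \(F_{2t}=G\circ F_t\), where \(G\) consists of sweeps \(t+1,\dots,2t\), and define \(G^\pm\) accordingly. Let \(\xi\sim\mu_{z_0}\) be independent of the labels. Then \(\zeta=F_t(\xi)\) has law \(\mu_{z_0}\) and is independent of \(G^\pm\). If \(x\) is undecided at time \(2t\), one of two things happens.
\begin{itemize}
\item Some site of \(\Lambda\) is undecided at time \(t\), and \(G(\cdot)_x\) is not constant. By independence, this has probability at most \(|B_n|\rho(t)^2\).
\item No site of \(\Lambda\) is undecided at time \(t\). Then \(F_t(\eta)=\zeta\) on \(\Lambda\) for all \(\eta\), so \(G^-(\zeta)\leq F_{2t}(\eta)\leq G^+(\zeta)\) for all \(\eta\). This forces \(G^-(\zeta)_x<G^+(\zeta)_x\), an event of probability
\[
\p\big(G^+(\zeta)_x=1\big)-\p\big(G^-(\zeta)_x=1\big).
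\]
By \eqref{eq:sandwich} and monotonicity, this difference can only grow if \(G^\pm\) is started from \(\mu_\Lambda^\pm\) instead. By invariance, it then equals \(\delta(n)\).
\end{itemize}
This proves \eqref{eq:doubling}.

We may assume that \(\rho\) never vanishes. Take \(n=\lceil\rho(t)^{-1/(2d)}\rceil\). As \(\delta\) decays exponentially, both terms on the right of \eqref{eq:doubling} are \(o(\rho(t))\). Thus \(\rho(2t)/\rho(t)\to0\), and so \(t^d\rho(t)\to0\) along the powers of \(2\).
\end{proof}

\section{Shrinking of Supports}\label{sec:key}

Fix \(T\) as in Lemma~\ref{lem:forget}, and set
\[
K=|B_{2T}|=(4T+1)^d,\qquad a=K^{-2}.
\]
For finite \(A\subset\Zd\), let \(W_A=(A+B_{2T})\times\{1,\dots,T\}\). For a labelling \(\omega\) of \(W_A\) and \(x\in A\), let \(\chi_x\) be the indicator that \(x\) is undecided at time \(T\). Put
\[
p_z(\omega)=\prod_{(x,s)\in W_A}p_{\omega_{x,s}}(z),\qquad
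A_\omega=\bigcup_{x\in A:\ \chi_x=1}B_{2T}(x).
\]
If \(f\) is supported on \(A\), then \(f\circ F_T^\omega\) is determined by the labels in \(W_A\) and is supported on \(A_\omega\).

\begin{lemma}\label{lem:shrink}
There is an open ball \(U\subset\C^2\) centred at \(z_0\), on which the \(p_k\) are holomorphic, such that for all \(z\in U\) and all finite \(A\),
\[
\sum_\omega|p_z(\omega)|\,e^{a|A_\omega|}\leq e^{a|A|/2}.
\]
\end{lemma}

\begin{proof}
Write \(|p_k(z)|=\lambda\pi_k\), where \(\lambda=\sum_k|p_k(z)|\geq1\) and \(\pi\) is a probability vector. At \(z_0\) we have \(\lambda=1\) and \(\pi_k=p_k(z_0)\). By continuity, there is a ball \(U\) on which
\[
\lambda^{KT}\leq e^{a/4}\qquad\text{and}\qquad K\rho_\pi(T)\leq1/8 .
\]
Since \(|W_A|\leq KT|A|\) and \(|A_\omega|\leq K\sum_{x\in A}\chi_x\), the sum in the statement is at most
\[
e^{a|A|/4}\;\e_\pi\exp\Big(\frac1K\sum_{x\in A}\chi_x\Big).
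\]
Split \(A\) into its residue classes \(A_1,\dots,A_K\) modulo \((4T+1)\Zd\). Within one class the boxes \(B_{2T}(x)\) are disjoint, so the \(\chi_x\) are independent. Moreover,
\[
\e_\pi e^{\chi_x}\leq1+2\rho_\pi(T)\leq e^{1/(4K)}.
\]
H\"older's inequality now gives
\[
\e_\pi\exp\Big(\frac1K\sum_{x\in A}\chi_x\Big)
\leq\prod_{i=1}^K\Big(\prod_{x\in A_i}\e_\pi e^{\chi_x}\Big)^{1/K}
\leq e^{|A|/(4K^2)}=e^{a|A|/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:pressure} and~\ref{thm:local}}\label{sec:concl}

\subsection{Local Functions}

For \(z\in U\) and \(f\) supported on a finite set \(A\), define the local function
\[
P_zf=\sum_\omega p_z(\omega)\,f\circ F_T^\omega,
\]
where \(\omega\) runs over the labellings of \(W_A\). Because \(\sum_kp_k=1\), enlarging \(A\) does not change the sum. So \(P_z\) is a well defined linear operator on local functions, and \(P_z1=1\). For real \(z\), the function \(P_zf\) is obtained from \(f\) by applying finitely many of the kernels \eqref{eq:heatbath}. Hence \(\mu P_z=\mu\) for every Gibbs measure \(\mu\) at \(z\).

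For a linear functional \(\ell\) on local functions, let \(\|\ell\|\) be the least constant such that
\[
|\ell(f)|\leq\|\ell\|\,e^{a|A|}\|f\|_\infty
\]
whenever \(f\) is supported on a finite set \(A\). For such \(f\), Lemma~\ref{lem:shrink} gives
\[
|\ell(P_zf)|\leq\sum_\omega|p_z(\omega)|\,\|\ell\|\,e^{a|A_\omega|}\|f\|_\infty\leq\|\ell\|\,e^{a|A|/2}\|f\|_\infty .
\]
Thus \(\|\ell P_z\|\leq\|\ell\|\). If \(\ell\) vanishes on constants, so does \(\ell P_z\), and only the sets with \(|A|\geq1\) matter. Therefore
\begin{equation}\label{eq:contraction}
\ell(1)=0\quad\Longrightarrow\quad\|\ell P_z^n\|\leq e^{-an/2}\|\ell\|\quad\text{for all }n\geq0.
\end{equation}

Let \(\nu\) be any probability measure on \(\Omega\), so that \(\|\nu\|\leq1\). Taking \(\ell=\nu P_z-\nu\) in \eqref{eq:contraction} yields
\[
\|\nu P_z^{n+1}-\nu P_z^n\|\leq2e^{-an/2},\qquad z\in U.
\]
For local \(f\), each \(\nu P_z^n(f)\) is a polynomial in the \(p_k(z)\). These functions converge uniformly on \(U\), so their limit \(\ell_z(f)\) is holomorphic on \(U\).

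Finally, let \(z\in U\) be real and let \(\mu\) be any Gibbs measure at \(z\). Taking \(\ell=\mu-\nu\) in \eqref{eq:contraction} yields \(\|\mu-\nu P_z^n\|\leq2e^{-an/2}\). Hence \(\mu(f)=\ell_z(f)\) for all local \(f\). This proves Theorem~\ref{thm:local}.\qed

\subsection{The Pressure}

Let \(H=\sum_{i=1}^d\sigma_0\sigma_{e_i}\), where \(e_1,\dots,e_d\) is the standard basis. For \(z=(\beta,h)\in U\), put \(z_s=z_0+s(z-z_0)\). If \(z\) is real, differentiating \(\log Z_{N,z_s}\) in \(s\) and using translation invariance gives
\[
N^{-d}\log\frac{Z_{N,z}}{Z_{N,z_0}}=\int_0^1\mu_{N,z_s}\big((\beta-\beta_0)H+(h-h_0)\sigma_0\big)\,ds .
\]
The Gibbs measure at \(z_s\) is unique, so \(\mu_{N,z_s}\) converges to it. By dominated convergence,
\[
\psi(z)=\psi(z_0)+\int_0^1\big[(\beta-\beta_0)\ell_{z_s}(H)+(h-h_0)\ell_{z_s}(\sigma_0)\big]\,ds .
\]
The right side is holomorphic in \(z\in U\). This proves Theorem~\ref{thm:pressure}.\qed

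\begin{remark}\label{rem:range}
Consider translation invariant couplings \(J_{y-x}\geq0\), with \(J\) supported on \(B_R\setminus\{0\}\). In Section~\ref{sec:notation}, replace \(B_{n+1}\) by \(B_{n+R}\). The dynamics needs two changes.
\begin{itemize}
\item A sweep updates the residue classes modulo \((R+1)\Zd\) one after the other. Accordingly, \(B_{2t}\) becomes \(B_{vt}\) with \(v=R(R+1)^d\).
\item List the configurations \(\xi\) on \(B_R\setminus\{0\}\) by increasing value of \(\sum_yJ_y\xi_y\), breaking ties by the number of plus spins and then arbitrarily. Replace the number of plus neighbours of \(x\) by the rank \(j\) of the configuration seen from \(x\), and let \(q_j\) be the corresponding conditional probability of \(+1\).
\end{itemize}
The updates are still non-decreasing and \(p_k(z_0)\geq0\), so the proofs go through. Away from \(z_0\) we used only \eqref{eq:heatbath} and the holomorphy of the \(q_j\). Hence \(z\) may also include the coefficients, vanishing at \(z_0\), of finitely many further translation invariant interactions of range at most \(R\), ferromagnetic or not.
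\end{remark}

\section{Weak Mixing in a Field}\label{sec:field}

Fix \(\beta\geq0\) and \(\Lambda=B_n\). For \(g\in\R^\Lambda\), let \(Z(g)\) and \(\av{\cdot}_g\) be the partition function and expectation of the model in \(\Lambda\) with free boundary condition and field \(g_x\) at \(x\). Write \(\av{\cdot\,;\cdot}_g\) for the covariance. The next lemma is a form of Lebowitz's inequalities \cite{Leb}. We recall the proof of Ellis and Monroe \cite{EM}.

\begin{lemma}\label{lem:Leb}
If \(|g'|\leq g\) pointwise, then for all \(x,y\in\Lambda\),
\[
\av{\sigma_x}_g\geq\av{\sigma_x}_{g'}\qquad\text{and}\qquad\av{\sigma_x;\sigma_y}_g\leq\av{\sigma_x;\sigma_y}_{g'} .
\]
\end{lemma}

\begin{proof}
Take independent samples \(\sigma^1,\sigma^2\) with field \(g\) and \(\sigma^3,\sigma^4\) with field \(g'\). Make the orthogonal change of variables
\begin{align*}
2w^1&=\sigma^1+\sigma^2+\sigma^3+\sigma^4,&2w^2&=\sigma^1+\sigma^2-\sigma^3-\sigma^4,\\
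2w^3&=\sigma^1-\sigma^2+\sigma^3-\sigma^4,&2w^4&=-\sigma^1+\sigma^2+\sigma^3-\sigma^4.
\end{align*}
The joint weight is the exponential of
\[
\beta\sum_{x\sim y}w_x\cdot w_y+\sum_x\big[(g_x+g'_x)w^1_x+(g_x-g'_x)w^2_x\big],
\]
a polynomial with non-negative coefficients. The sixteen values of \(w_x\) are the eight vectors \(\pm2e_i\in\R^4\) and the group of eight vectors in \(\{-1,1\}^4\) whose coordinates have product \(1\). A monomial has a non-negative sum over the first set. On the second it is a character, so its sum is \(0\) or \(8\). Expanding the exponential, we see that every monomial in the variables \(w^i_x\) has non-negative expectation. The two claims are the non-negativity of the expectations of \(w^2_x\) and of \(w^3_xw^4_y+w^4_xw^3_y\).
\end{proof}

We apply the lemma to the free energy difference between plus and minus boundary conditions, a quantity familiar from the study of wetting \cite{FP}. We remove the field shell by shell, starting from the origin, and show that the effect on this difference grows geometrically. The iteration is analogous to the hole-filling argument for elliptic equations.

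\begin{proof}[Proof of Theorem~\ref{thm:field}]
By symmetry, take \(h>0\). Let \(b_x\) be \(\beta\) times the number of neighbours of \(x\) outside \(\Lambda\), so that the boundary condition \(\pm\) amounts to an extra field \(\pm b\). For \(g\in[0,\infty)^\Lambda\), define
\[
\tau(g)=\log\frac{Z(g+b)}{Z(g-b)},\qquad
D_x(g)=\frac{\partial\tau}{\partial g_x}=\av{\sigma_x}_{g+b}-\av{\sigma_x}_{g-b}.
\]
Since \(|g-b|\leq g+b\), Lemma~\ref{lem:Leb} shows that \(0\leq D_x\leq2\) and that \(D_x\) is non-increasing in every coordinate of \(g\).

For \(0\leq r\leq n+1\), let \(g^r\) equal \(h\) where \(\|x\|_\infty\geq r\) and \(0\) elsewhere, and put \(u_r=\tau(g^0)-\tau(g^r)\). Fix \(r\leq n\), let \(S=\{x:\|x\|_\infty=r\}\), and set
\[
\phi(s)=\tau(g^r+s\one_S),\qquad s\geq-h.
\]
We use three properties of this non-decreasing function.

\emph{Concavity.} The derivative \(\phi'(s)=\sum_{x\in S}D_x(g^r+s\one_S)\) is non-increasing, so
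\begin{equation}\label{eq:concave}
h\,\phi'(0)\leq\phi(0)-\phi(-h)=u_{r+1}-u_r .
\end{equation}

\emph{Screening.} When the field on \(S\) tends to \(+\infty\), only configurations equal to \(+1\) on \(S\) contribute to \(\tau\). The sum over the spins strictly inside \(S\), where \(b=0\), is then a common factor of the two partition functions. So the limit does not depend on the field inside \(S\), and \(\tau(g^0)\leq\lim_{s\to\infty}\tau(g^0+s\one_S)=\phi(\infty)\). That is,
\begin{equation}\label{eq:screen}
u_r\leq\int_0^\infty\phi'(s)\,ds .
\end{equation}

\emph{Saturation.} Let \(x\in S\) and write \(\av{\sigma_x}_{g^r\pm b}=\tanh\theta_\pm\). Conditioning on the other spins shows that \(\theta_\pm\geq-2d\beta\). Adding \(s\geq0\) to the field at \(x\) alone adds \(s\) to \(\theta_\pm\). Hence
\[
D_x(g^r+s\one_S)\leq D_x(g^r+s\one_{\{x\}})=\int_{\theta_-}^{\theta_+}\frac{d\theta}{\cosh^2(\theta+s)}\leq\kappa e^{-2s}D_x(g^r),
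\]
where we used \(\cosh\theta/\cosh(\theta+s)\leq(1+e^{-2\theta})e^{-s}\). Summing over \(x\in S\),
\begin{equation}\label{eq:saturate}
\phi'(s)\leq\kappa e^{-2s}\phi'(0),\qquad s\geq0.
\end{equation}

Together, \eqref{eq:concave}--\eqref{eq:saturate} give \(u_r\leq\frac{\kappa}{2h}(u_{r+1}-u_r)\), that is,
\[
u_{r+1}\geq(1+2h/\kappa)\,u_r,\qquad 0\leq r\leq n.
\]
For \(r=0\), inequality \eqref{eq:concave} reads \(u_1\geq hD_0(g^0)=2h\,\delta(n)\). Also \(u_{n+1}\leq2h|B_n|\), because \(D_x\leq2\). Therefore \((1+2h/\kappa)^n\delta(n)\leq|B_n|\). Weak mixing follows from \eqref{eq:WM}.
\end{proof}

For couplings of range \(R\), the same proof gives exponential decay, with shells of thickness \(R\) and with \(\sum_yJ_y\) in place of \(2d\).

\begin{remark}\label{rem:sharp}
The sharpness theorem \cite{ABF,DCT} states that, for \(h=0\) and \(\beta<\betac\), the infinite volume two-point function is at most \(e^{-c\|y\|_1}\) for some \(c>0\). By Griffiths' inequality, the same bound holds for \(\av{\sigma_0\sigma_y}_0\) in \(\Lambda\). Lemma~\ref{lem:Leb} then gives the exponential decay of \(\delta\), since \(b\) is supported on the boundary of \(B_n\) and
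\[
\delta(n)=\av{\sigma_0}_b=\int_0^1\sum_yb_y\av{\sigma_0;\sigma_y}_{sb}\,ds\leq\sum_yb_y\av{\sigma_0\sigma_y}_0 .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} M.~Aizenman, D.~J.~Barsky and R.~Fern\'andez, \emph{The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys. 47 (1987).

\bibitem{BCS} N.~Borgnia, J.-H.~Chung and J.~Shapiro, \emph{Comparing the Lee--Yang gap with the mass gap in the sub-critical planar Ising model}, arXiv:2609.25348.

\bibitem{DG} L.~D'Alimonte and L.~Gassmann, \emph{Uniform analyticity of local observables in FK-percolation and analyticity of the Ising spontaneous magnetisation}, arXiv:2604.18558.

\bibitem{DSS} J.~Ding, J.~Song and R.~Sun, \emph{A new correlation inequality for Ising models with external fields}, Probab. Theory Related Fields 186 (2023).

\bibitem{DS} R.~L.~Dobrushin and S.~B.~Shlosman, \emph{Completely analytical interactions: constructive description}, J. Stat. Phys. 46 (1987).

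\bibitem{DCT} H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. 343 (2016).

\bibitem{EM} R.~S.~Ellis and J.~L.~Monroe, \emph{A simple proof of the GHS and further inequalities}, Comm. Math. Phys. 41 (1975).

\bibitem{FR} T.~Fischer and H.~H.~Rugh, \emph{Transfer operators for coupled analytic maps}, Ergodic Theory Dynam. Systems 20 (2000).

\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{FP} J.~Fr\"ohlich and C.-E.~Pfister, \emph{Semi-infinite Ising model II. The wetting and layering transitions}, Comm. Math. Phys. 112 (1987).

\bibitem{Janson} S.~Janson, \emph{Large deviations for sums of partly dependent random variables}, Random Structures Algorithms 24 (2004).

\bibitem{Kesten} H.~Kesten, \emph{Analyticity properties and power law estimates of functions in percolation theory}, J. Stat. Phys. 25 (1981).

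\bibitem{Leb} J.~L.~Lebowitz, \emph{GHS and other inequalities}, Comm. Math. Phys. 35 (1974).

\bibitem{LP} J.~L.~Lebowitz and O.~Penrose, \emph{Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems}, Comm. Math. Phys. 11 (1968).

\bibitem{LY} T.~D.~Lee and C.~N.~Yang, \emph{Statistical theory of equations of state and phase transitions II. Lattice gas and Ising model}, Phys. Rev. 87 (1952).

\bibitem{LWYY} J.~Liu, C.~Wang, Y.~Yin and Y.~Yu, \emph{Phase transitions via complex extensions of Markov chains}, arXiv:2411.06857.

\bibitem{Louis} P.-Y.~Louis, \emph{Ergodicity of PCA: equivalence between spatial and temporal mixing conditions}, Electron. Commun. Probab. 9 (2004).

\bibitem{MO} F.~Martinelli and E.~Olivieri, \emph{Approach to equilibrium of Glauber dynamics in the one phase region I. The attractive case}, Comm. Math. Phys. 161 (1994).

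\bibitem{Ott} S.~Ott, \emph{Weak mixing and analyticity of the pressure in the Ising model}, Comm. Math. Phys. 377 (2020); arXiv:1905.12928.

\bibitem{OttRC} S.~Ott, \emph{Weak mixing and analyticity in Random Cluster and low temperature Ising models}, arXiv:2003.05879.

\end{thebibliography}

\end{document}
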